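\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newenvironment{Proof}{\begin{trivlist}\item[]{\bf Proof. }}{\hspace*{\fill}$\blacksquare$\end{trivlist}}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\bf Uniform Sliding States on Hamiltonian Lattices at Resonant and at Small Velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study uniform sliding states of the undamped Frenkel--Kontorova lattice in any dimension. Fe\v ckan and Rothos found such states for odd substrate forces at nonresonant velocities, and asked how they relate to the static solutions as the velocity tends to zero. We show that they exist at every velocity for every continuous periodic force of zero mean, and that for $C^1$ forces there are infinitely many at the principal resonance. We then treat the zero velocity limit. An analytic static hull function with positive derivative and Diophantine mean spacing is the limit of monotone sliding states, along all velocities outside a set of stretched exponentially small measure. A hull function with a positive Peierls barrier is never a limit of monotone sliding states.
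\end{abstract}

\section{Introduction}

The Frenkel--Kontorova (FK) model describes an elastic lattice on a periodic substrate. It is used for adsorbed layers, charge-density waves and dry friction. Its incommensurate ground states are given by a hull function, which is analytic for a weak analytic substrate and Diophantine mean spacing, and has jumps for a strong substrate \cite{AL,Ma,MR}. In a {\em uniform sliding state} all particles perform the same rotating motion with different phases. Without damping and driving, such a state is an exact frictionless motion. The obstacle to finding one is resonance between the harmonics of the motion and the phonons of the lattice. The resonant velocities were observed numerically in \cite{AS,SE}, and they accumulate at zero.

Sliding states of damped driven rings were constructed by Katriel \cite{Kt}. For the undamped two-dimensional lattice, Fe\v ckan and Rothos \cite[Theorem 1]{FR} proved existence when the substrate force is odd and the velocity is nonresonant. They left open how these states are related, as the velocity tends to zero, to the continuous or discontinuous static hull functions \cite[Section 6, point 4]{FR}. Sliding states of the undamped one-dimensional chain were also studied by Qin \cite{Q}. Other later work concerns periodic and heteroclinic waves \cite{B,BSZ}, and KAM theory for static solutions \cite{L,HY}. We know of no earlier theorem on the zero velocity question.

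The purpose of this paper is to remove both hypotheses from the existence theorem of \cite{FR}, and to answer the zero velocity question for monotone states in the analytic regime and in the pinned regime. We prove the following.
\begin{itemize}
\item Sliding states exist for all velocities, periods and directions if the force has zero mean. This condition is also necessary (Theorem \ref{T1}).
\item At the principal resonance there are infinitely many of them, for a substrate of any strength. The same holds at higher resonances under explicit conditions (Theorem \ref{T2}).
\item Every analytic static hull function with positive derivative and Diophantine mean spacing is the limit of monotone sliding states. The velocities below $\ep$ that we exclude have measure $O(\exp(-c\ep^{-1/(\tau+1)}))$, where $\tau$ is the Diophantine exponent. The substrate need not be weak (Theorem \ref{T3}).
\item No pinned hull function is a limit of monotone sliding states (Theorem \ref{T4}). An incommensurate lattice on a strong sinusoidal substrate has no slow monotone sliding state at all (Corollary \ref{C3}).
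\end{itemize}
We could not consult the text of \cite{Q}, so we claim no priority for the one-dimensional case of Theorem \ref{T1}.

Several of our tools come from other problems. Solvability at resonance with a periodic nonlinearity was proved for Dirichlet problems by Ward \cite{W} and Solimini \cite{S}. We use their Riemann--Lebesgue argument, together with a bounded gradient orbit in the spirit of \cite{AZ}. Multiplicity by stationary phase goes back to \cite{D,SS}. A related result for periodic waves on a weak substrate is in \cite[Section 5]{FR}. Our Newton step and its energy estimate follow Moser \cite{Mo} and Levi and Moser \cite{LM}. An accurate approximate solution was combined with monotonicity of eigenvalues by Malchiodi and Montenegro \cite{MM}, in an elliptic singular perturbation problem.

Section 2 formulates the problem. Existence is proved in Section 3 and multiplicity in Section 4. Sections 5 and 6 treat the zero velocity limit for analytic and for pinned hull functions. Section 7 lists what remains open, and the Appendix solves a linear small divisor equation.

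\section{Formulation of the problem}

We consider the system
\begin{equation}\label{lat}
\ddot u_{\bf n}=\sum_{|{\bf m}-{\bf n}|=1}(u_{\bf m}-u_{\bf n})-f(u_{\bf n}),\qquad {\bf n}\in\Z^d .
\end{equation}
Periodic always means $2\pi$-periodic. We write $\av{x}$ for the mean of a periodic function and put $\|x\|=\av{|x|^2}^{1/2}$. Throughout we assume
\begin{description}
\item[(H1)] $f:\R\to\R$ is continuous and periodic.
\item[(H2)] $\av f=0$.
\end{description}
Let $F(u)=\sum_{l\ne0}F_le^{ilu}$ be the primitive of $f$ with zero mean.

A {\em sliding state} with mean spacing $a\in\R^d$ and velocity $\Omega>0$ is a solution
$$
u_{\bf n}(t)=h({\bf n}\cdot a-\Omega t),\qquad h\in C^2(\R,\R),\quad h(\xi+2\pi)=h(\xi)+2\pi .
$$
We identify it with its {\em hull function} $h$. The wave $U(n\cos\theta+m\sin\theta-\nu t)$ with $U(z+T)=U(z)+2\pi$, studied in \cite{FR}, corresponds to
\begin{equation}\label{dict}
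d=2,\qquad a=\frac{2\pi}T(\cos\theta,\sin\theta),\qquad \Omega=\frac{2\pi\nu}T,\qquad U(z)=h\Big(\frac{2\pi z}T\Big).
\end{equation}

Put $D_jx(\xi)=x(\xi+a_j)-x(\xi)$, $D_j^*x(\xi)=x(\xi-a_j)-x(\xi)$ and $A=\sum_{j=1}^dD_j^*D_j$. Then $A\xi=0$ and
$$
Ae^{ik\xi}=\omega_k^2e^{ik\xi},\qquad \omega_k=2\Big(\sum_{j=1}^d\sin^2\frac{ka_j}2\Big)^{1/2}.
$$
With $\mu=\Omega^2$, equation (\ref{lat}) becomes
\begin{equation}\label{hull}
\E_\mu(h):=\mu h''+Ah+f(h)=0 .
\end{equation}
The velocity is {\em resonant} if $k\Omega=\omega_k$ for some $k\in\N$. These are exactly the velocities excluded by condition i) of \cite[Theorem 1]{FR}. Translates of a solution are solutions, and exactly one translate is {\em normalized} by $\av{h-\xi}=0$.

\begin{Lemma}\label{L1}
If $h-\xi$ is periodic and of class $C^2$, then $\av{h'\E_\mu(h)}=0$. In particular, if $\E_\mu(h)$ is constant, then it is zero.
\end{Lemma}
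\begin{Proof}
Let $x=h-\xi$. We have $\av{h'h''}=\av{Ax}=0$, $\av{x'Ax}=\sum_j\av{(D_jx)'D_jx}=0$ and $\av{h'f(h)}=\av f$. Finally, $\av{h'}=1$.
\end{Proof}
The same computation shows that no sliding state exists if (H2) fails.

\section{Uniform Sliding States}

\begin{Theorem}\label{T1}
Let {\rm(H1)} and {\rm(H2)} hold. Then {\rm(\ref{lat})} has a sliding state for every $a\in\R^d$ and every $\Omega>0$. If $f$ is odd, then $h$ can be chosen odd.
\end{Theorem}

\begin{Proof}
Let $Y$ be the Hilbert space of real periodic $x\in W^{1,2}_{loc}$ with $\av x=0$, with inner product $(x,y)=\av{x'y'}$ and norm $\|\cdot\|_Y$. The function
$$
H(x)=\tfrac12\av{\mu x'^2-xAx}-\av{F(\xi+x)}
$$
is of class $C^1$ on $Y$, and $\nabla H(x)=Lx-N(x)$, where
$$
Le^{ik\xi}=(\mu-\omega_k^2/k^2)e^{ik\xi},\qquad (N(x),y)=\av{f(\xi+x)y}.
$$
At a critical point the distribution $\E_\mu(\xi+x)$ is constant. Hence $x\in C^2$, and $\xi+x$ is a sliding state by Lemma \ref{L1}.

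The map $N$ is continuous and $\|N(x)''\|\le\|f\|_\infty$, so its range is relatively compact in $Y$. The eigenvalues of $L$ tend to $\mu>0$. Thus $Y^0=\ker L$ is a finite-dimensional space of trigonometric polynomials, and the nonzero eigenvalues have modulus at least some $\kappa>0$. Let $P^0,P^+,P^-$ be the projections onto the null, positive and negative spaces of $L$.

We first construct an entire gradient orbit which is bounded transversally to $Y^0$. On $C(\R,Y)$, with the topology of locally uniform convergence, define
\begin{align*}
(\mathcal Tx)(s)={}&\int_0^sP^0N(x(t))\,dt+\int_{-\infty}^se^{-(s-t)L}P^+N(x(t))\,dt\\
&-\int_s^\infty e^{-(s-t)L}P^-N(x(t))\,dt .
\end{align*}
The curve $y=\mathcal Tx$ satisfies $dy/ds=-Ly+N(x)$ and
$$
\|(P^0y(s))''\|\le|s|\,\|f\|_\infty,\qquad \|(P^\pm y(s))''\|\le\|f\|_\infty/\kappa .
$$
In particular $dy/ds$ is uniformly bounded in $Y$. So $\mathcal T$ has relatively compact range by the Arzel\`a--Ascoli theorem, and it is continuous by dominated convergence. The Schauder--Tychonoff theorem gives a fixed point $x(s)=v(s)+w(s)$, where $v=P^0x$. It solves $dx/ds=-\nabla H(x)$, and $w(s)$ stays in a compact subset of $Y$.

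Along this orbit, $H=\frac12(Lw,w)-\av{F(\xi+x)}$ is bounded and nonincreasing. So it has limits $c_\pm$ as $s\to\pm\infty$, and
\begin{equation}\label{diss}
\int_\R\|\nabla H(x(s))\|_Y^2\,ds=c_--c_+ .
\end{equation}
Choose $s_n^\pm\to\pm\infty$ with $\nabla H(x(s_n^\pm))\to0$. If $v(s_n^+)$ or $v(s_n^-)$ has a bounded subsequence, compactness gives a critical point.

Otherwise $\|v\|\to\infty$ along both sequences. Apply Lemma \ref{L2} below with $g=f$, and then with $g=F$, $y=1$. This gives $N(x)\to0$ and $\av{F(\xi+x)}\to0$ along both sequences. Hence $Lw=\nabla H(x)+N(x)\to0$, and so $c_+=c_-=0$. By (\ref{diss}) the orbit is constant, which contradicts $\|v\|\to\infty$.

If $f$ is odd, then $L$ and $N$ preserve the subspace of odd functions, and we carry out the argument in that subspace.
\end{Proof}

\begin{Lemma}\label{L2}
For $0\ne v\in Y^0$ put
$$
\chi(v)=\|v\|^{-1/2}+{\rm meas}\,\{\xi\in[0,2\pi]:|v'(\xi)|<\|v\|^{1/2}\}.
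$$
Let $g:\R\to\C$ be continuous and periodic with $\av g=0$, let $\|w\|_Y\le\rho$, and let $y\in W^{1,2}_{loc}$ be periodic. Then
$$
|\av{g(\xi+v+w)\,y}|\le C\|g\|_\infty(\|y\|_\infty+\|y'\|)\,\chi(v),
$$
where $C$ depends only on $\rho$ and $Y^0$. As $\|v\|\to\infty$ we have $\chi(v)\to0$, and $\chi(v)=O(\|v\|^{-1/2})$ if $\dim Y^0=2$.
\end{Lemma}
\begin{Proof}
Put $R=\|v\|^{1/2}$ and $h=\xi+v+w$. On the set $\{|v'|<R\}$ we bound the integrand by its supremum. Since the degree of $v$ is bounded, the rest of $[0,2\pi]$ is a union of a bounded number of intervals on which $v'$ is monotone. On each of them, $1/v'$ has modulus and total variation at most $1/R$. Let $G(u)=\int_0^ug$, so that $\|G\|_\infty\le2\pi\|g\|_\infty$. We write
$$
g(h)y=\frac y{v'}\,(G(h))'-\frac y{v'}\,g(h)(1+w')
$$
and integrate the first term by parts. This proves the estimate.

Suppose that $\|v_n\|\to\infty$ and $v_n/\|v_n\|\to\phi$ in $Y^0$. For every $\ep>0$ the sets $\{|v_n'|<\|v_n\|^{1/2}\}$ eventually lie in $\{|\phi'|<\ep\}$. As $\phi'$ has finitely many zeros in a period, $\chi(v_n)\to0$. Compactness of the unit sphere of $Y^0$ now gives $\chi(v)\to0$. If $\dim Y^0=2$, then $v=r\cos k(\xi-\psi)$ with a fixed $k$, and the last claim is immediate.
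\end{Proof}

\section{Multiplicity Results}

At a nonresonant velocity the normalized sliding states satisfy $x=L^{-1}N(x)$, so they form a compact set. At resonance we have the following result.

\begin{Theorem}\label{T2}
Let $f\in C^1$ satisfy {\rm(H1)} and {\rm(H2)}. Suppose that
\begin{description}
\item[a)] $k\Omega=\omega_k$ for exactly one $k\in\N$,
\item[b)] $F_{nk}\ne0$ for some $n\in\N$.
\end{description}
Then for every large $m\in\N$ there is a normalized sliding state
$$
h_m(\xi)=\xi+r_m\cos k(\xi-\psi_m)+w_m(\xi),\qquad r_m=2\pi m+O(1),\quad \|w_m\|_Y=O(m^{-1/2}).
$$
\end{Theorem}

\begin{Proof}
The elements of $Y^0$ are $v=r\cos k(\xi-\psi)$. Lemma \ref{L2}, applied with $g=f$ and with $g=f'$, gives
$$
\|N(v+w)\|_Y+\|DN(v+w)\|_{Y\to Y}\le Cr^{-1/2}\qquad\text{for }\|w\|_Y\le1 .
$$
For large $r$, the equation $Lw=(I-P^0)N(v+w)$ is therefore solved by contraction in the unit ball of $(Y^0)^\perp$. The solution $w(v)$ is of class $C^1$, and $\|w(v)\|_Y=O(r^{-1/2})$. Critical points of $\varphi(v)=H(v+w(v))$ give critical points of $H$. Moreover,
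$$
\varphi(v)+\av{F(\xi+v)}=\tfrac12(Lw,w)-\int_0^1(N(v+tw),w)\,dt=O(r^{-1}).
$$

The mean $\av{e^{il(\xi+v)}}$ vanishes unless $k$ divides $l$. For $l=nk$, $n\in\N$, it equals $e^{ink\psi}i^nJ_n(nkr)$, where $J_n$ is the Bessel function. By Lemma \ref{L2} this is $O(r^{-1/2})$ uniformly in $n$. For fixed $n$ and $z\to\infty$,
$$
i^nJ_n(z)=(2\pi z)^{-1/2}\big(e^{i(z-\pi/4)}+(-1)^ne^{-i(z-\pi/4)}\big)+O(z^{-3/2}).
$$
Since $\sum|F_l|<\infty$, dominated convergence yields
\begin{equation}\label{asy}
-r^{1/2}\varphi(v)=G_+(\psi+r)+G_-(\psi-r)+o(1)
\end{equation}
uniformly in $\psi$, where
$$
G_\pm(t)=2\,{\rm Re}\sum_{n\ge1}(\pm1)^n(2\pi nk)^{-1/2}F_{nk}\,e^{i(nkt\mp\pi/4)} .
$$
Both functions are continuous and periodic, and by b) they are nonconstant.

Let $I_\pm$ be a closed interval of length $2\pi$ whose end points are minimum points of $G_\pm$. The maximum of $G_+(t_+)+G_-(t_-)$ on $I_+\times I_-$ is strictly larger than its maximum on the boundary. On the rectangle given by $\psi\pm r\in I_\pm\pm2\pi m$ we have $r=2\pi m+O(1)$, so the factor $r^{1/2}$ in (\ref{asy}) may be replaced there by $(2\pi m)^{1/2}$. Hence, for large $m$, the minimum of $\varphi$ on this rectangle is attained in its interior. The map $(r,\psi)\mapsto v$ is a local diffeomorphism, so this is a critical point of $\varphi$.
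\end{Proof}

If $\omega_1>0$, then $\omega_k<k\omega_1$ for all $k\ge2$, so a) holds at $\Omega=\omega_1$. For $k=1$, condition b) means $f\not\equiv0$. If $f\equiv0$, every element of $Y^0$ gives a solution. Thus we obtain

\begin{Corollary}\label{C1}
Let $f\in C^1$ satisfy {\rm(H1)} and {\rm(H2)}, and let $a\notin2\pi\Z^d$. At the principal resonance $\Omega=\omega_1$ there are infinitely many sliding states, no two of which are translates of each other.
\end{Corollary}

For almost every $a$, condition a) holds at all resonances. Indeed, for $1\le k<l$ the difference $\omega_k^2/k^2-\omega_l^2/l^2$ is a nonzero trigonometric polynomial in $a$.

\section{Slow Sliding near Analytic Hull Functions}

Theorem \ref{T1} does not locate the sliding state when $\Omega$ is small. To do so we assume
\begin{description}
\item[(H3)] $f$ is real analytic, and $\omega_k\ge\gamma k^{-\tau}$ for some $\gamma,\tau>0$ and all $k\in\N$.
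\end{description}
In the setting (\ref{dict}), this inequality holds for each $\theta$ and almost every $T$, with any $\tau>1$.

For periodic holomorphic functions on $S_\sigma=\{|{\rm Im}\,\xi|<\sigma\}$ put
$$
|x|_\sigma=\sup_{S_\sigma}|x|,\qquad \|x\|_\sigma=\sup_{|t|<\sigma}\|x(\cdot+it)\| .
$$
In terms of Fourier coefficients, $\|x\|_\sigma^2\le\sum|x_k|^2e^{2\sigma|k|}\le2\|x\|_\sigma^2$. Hence, for $0<\delta<\sigma\le1$,
\begin{equation}\label{cau}
\|x^{(m)}\|_{\sigma-\delta}\le C_m\delta^{-m}\|x\|_\sigma,\qquad |x^{(m)}|_{\sigma-\delta}\le C_m\delta^{-m-1}\|x\|_\sigma .
\end{equation}
We also use the following identity, which is checked by expanding both sides:
\begin{equation}\label{fac}
l\,\big(A(l\zeta)-\zeta Al\big)=\sum_jD_j^*(b_jD_j\zeta),\qquad b_j(\xi)=l(\xi)\,l(\xi+a_j).
\end{equation}

\begin{Theorem}\label{T3}
Let {\rm(H1)--(H3)} hold. Let $h_0$ be a real analytic solution of $\E_0(h_0)=0$ with $h_0-\xi$ periodic and $h_0'>0$. Then there are constants $\Omega_0,c,C,C_r>0$ and a set $\mathcal G\subset(0,\Omega_0]$ with
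\begin{equation}\label{meas}
{\rm meas}\,\big((0,\ep]\setminus\mathcal G\big)\le C\exp\big(-c\,\ep^{-1/(\tau+1)}\big),\qquad 0<\ep\le\Omega_0,
\end{equation}
such that for every $\Omega\in\mathcal G$ there is a sliding state $h_\Omega$ with velocity $\Omega$ satisfying
$$
h_\Omega'>0,\qquad \|h_\Omega-h_0\|_{C^r}\le C_r\Omega^2\quad\text{for all }r\in\N .
$$
\end{Theorem}

\begin{Proof}
We work on an interval $\mu\in I=[\bar\mu/2,\bar\mu]$ with $\bar\mu$ small. All constants are independent of $\bar\mu$.

{\em Step 1. An approximate solution.} We have $\E_\mu(h_0)=\mu h_0''$. Apply Lemma \ref{L3} below for complex $|\mu|<2\bar\mu$, taking for $n_0$ the integer part of $(c_0/(2\bar\mu))^{1/(2\tau+2)}$. Put $V_\mu=h_{n_0}$ and $\eta=2^{-n_0/4}$. Then
\begin{equation}\label{app}
|V_\mu-h_0|_{\sigma/2}\le C\bar\mu,\qquad \|\E_\mu(V_\mu)\|_{\sigma/2}\le\eta^4,\qquad \eta\le C\exp\big(-c\bar\mu^{-1/(2\tau+2)}\big).
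\end{equation}
Since $V_\mu$ is holomorphic in $\mu$, Cauchy's estimate gives $|\partial_\mu V_\mu|_{\sigma/2}\le C$ for $\mu\in I$.

{\em Step 2. The excluded velocities.} Let $X$ be the space of periodic $L^2_{loc}$ functions with zero mean, and put $Py=y-\av y$. For $\mu\in I$ the operators
$$
B_\mu y=-\mu y''-Ay-P\big(f'(V_\mu)y\big),\qquad y\in X\cap W^{2,2}_{loc},
$$
are self-adjoint on $X$ and have compact resolvent. Let $\lambda_1(\mu)\le\lambda_2(\mu)\le\dots$ be their eigenvalues. The min-max principle gives $\lambda_j\ge\bar\mu j^2/8-C$. So at most $C\bar\mu^{-1/2}$ of these functions take a value in $[-1,1]$.

The $B_\mu$ form a holomorphic family of type (A) near $I$. By Rellich's theorem \cite[Chapter VII, \S3]{K}, the eigenvalues and orthonormal eigenfunctions can be arranged in analytic branches. Thus each $\lambda_j$ is continuous and piecewise analytic. Except at finitely many points of $I$,
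\begin{equation}\label{hf}
\frac{d\lambda_j}{d\mu}=\|y'\|^2-\av{f''(V_\mu)\,\partial_\mu V_\mu\,y^2}\ge\|y'\|^2-C_*,
\end{equation}
where $y$ is a real eigenfunction for $\lambda_j$ with $\|y\|=1$.

We show that the right-hand side is at least $1$ when $\lambda_j$ is near zero. The function $l=h_0'$ satisfies $Al+f'(h_0)l=0$, so (\ref{fac}) gives
$$
Q(y):=\av{yAy+f'(h_0)y^2}=\sum_j\big\langle b_j\,(D_j(y/l))^2\big\rangle\ge0 .
$$
If $Q(y)=0$, then $y/l$ is constant, because $\omega_k\ne0$ for $k\ne0$. For $y\in X$ this forces $y=0$. The form $Q$ is continuous on $X$, and the set
$$
\{y\in X:\|y\|=1,\ \|y'\|^2\le C_*+1\}
$$
is compact. Hence $Q\ge2\kappa$ on this set for some $\kappa>0$. If an eigenfunction belongs to the set, its eigenvalue equals $\mu\|y'\|^2-Q(y)+O(\bar\mu)$, which is at most $-\kappa$ for small $\bar\mu$. By (\ref{hf}), $d\lambda_j/d\mu\ge1$ wherever $\lambda_j>-\kappa$ and the derivative exists.

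For small $\bar\mu$ we have $\eta<\min(\kappa,1)$. Then each set $\{\mu\in I:|\lambda_j(\mu)|\le\eta\}$ is empty or an interval of length at most $2\eta$. We exclude these intervals. In the variable $\Omega=\sqrt\mu$, their total length is at most $C\eta/\bar\mu$.

{\em Step 3. The exact solution.} For the remaining $\mu\in I$ we have $\|B_\mu^{-1}g\|\le\|g\|/\eta$. The equation $B_\mu y=g$ then bounds $y''$, and we get
$$
\|B_\mu^{-1}g\|_\infty\le C\|(B_\mu^{-1}g)''\|\le\frac C{\bar\mu\eta}\|g\| .
$$
Put $e=\E_\mu(V_\mu)$. For $y\in X$, the equation $P\E_\mu(V_\mu+y)=0$ reads
$$
y=B_\mu^{-1}P\big(e+f(V_\mu+y)-f(V_\mu)-f'(V_\mu)y\big).
$$
Consider the ball $\|y\|_\infty\le\eta^2$ of real continuous functions in $X$. On it, the right-hand side has norm at most $C\eta^3/\bar\mu$ and Lipschitz constant at most $C\eta/\bar\mu$. Since $\eta/\bar\mu\to0$, there is a fixed point $y$. It is of class $C^2$, and $h_\Omega=V_\mu+y$ is a sliding state by Lemma \ref{L1}.

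We now have
$$
\mu y''=-Ay-\big(f(V_\mu+y)-f(V_\mu)\big)-e .
$$
By (\ref{app}), $\|e\|_{C^r}\le C_r\eta^4$ and $\|V_\mu-h_0\|_{C^r}\le C_r\bar\mu$, and $\eta$ tends to zero faster than any power of $\bar\mu$. Induction on $r$ therefore gives $\|y\|_{C^r}\le C_r\bar\mu^{-r}\eta^2$. Hence $\|h_\Omega-h_0\|_{C^r}\le C_r\Omega^2$, and $h_\Omega'>0$ for small $\bar\mu$.

Finally, let $\bar\mu$ run through the values $2^{-m}\Omega_0^2$, $m\ge0$. Summing $C\eta/\bar\mu$ over those with $\bar\mu\le2\ep^2$ gives (\ref{meas}).
\end{Proof}

\begin{Lemma}\label{L3}
Let {\rm(H1)--(H3)} hold. Let $h_0$ be any real analytic function with $h_0-\xi$ periodic and $h_0'>0$. There are $\sigma,\ep_0,c_0,C>0$ with the following property. If $n_0\in\N\cup\{\infty\}$, $\mu\in\C$ and
$$
|\mu|\le c_0n_0^{-2\tau-2},\qquad \|\E_\mu(h_0)\|_\sigma\le\ep\le\ep_0,
$$
then there are holomorphic functions $h_n$ on $S_{\sigma/2}$, for $n\in\N$, $n\le n_0$, with $h_n-\xi$ periodic and
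$$
\|\E_\mu(h_n)\|_{\sigma/2}\le2^{-n}\ep,\qquad \sum_n|h_n-h_{n-1}|_{\sigma/2}\le C\ep .
$$
They are holomorphic in $\mu$, and real for real $\mu$ and $\xi$. The constants depend on $f$ only through the width of a strip $S$ of analyticity and a bound for $f''$ on $S$.
\end{Lemma}

\begin{Proof}
For $s\le\sigma$, call $h$ {\em admissible} on $S_s$ if $h-h_0$ is periodic and holomorphic there, and $|(h-h_0)^{(m)}|_s\le\rho$ for $m=0,1,2$. Choose $\sigma,\rho,\beta\in(0,1)$ so small that every admissible $h$ maps $S_s$ into $S$, has uniformly bounded $h'$ and $h''$, and satisfies
$$
{\rm Re}\,\big(h'(\xi)h'(\xi+a_j)\big)\ge\beta\qquad\text{on }S_s .
$$

Let $h$ be admissible on $S_s$. Put $l=h'$ and $e=\E_\mu(h)$, and define $b_j$ as in (\ref{fac}). The proof of Lemma \ref{L1} applies also to complex $h$ and $\mu$, so $\av{le}=0$. By Lemma \ref{L4} in the Appendix we can solve
$$
\sum_jD_j^*(b_jD_j\zeta)=-le,\qquad \av\zeta=0,\qquad \|\zeta\|_{s-\delta/2}\le C\delta^{-2\tau}\|e\|_s .
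$$
Set $\hat h=h+l\zeta$. By (\ref{cau}),
\begin{equation}\label{st1}
|(\hat h-h)^{(m)}|_{s-\delta}\le C\delta^{-2\tau-3}\|e\|_s,\qquad m=0,1,2 .
\end{equation}
From $e'=\mu l''+Al+f'(h)l$ and (\ref{fac}) we obtain
$$
\E_\mu(\hat h)=\mu(l\zeta''+2l'\zeta')+e'\zeta+\big(f(\hat h)-f(h)-f'(h)l\zeta\big).
$$
If $\hat h$ is admissible on $S_{s-\delta}$, the last term is at most $C|\zeta|^2$ there. Then (\ref{cau}) gives
\begin{equation}\label{st2}
\|\E_\mu(\hat h)\|_{s-\delta}\le C\big(|\mu|\delta^{-2\tau-2}+\delta^{-4\tau-2}\|e\|_s\big)\|e\|_s .
\end{equation}

We iterate $h_n=\hat h_{n-1}$ with the losses $\delta_n=\frac\sigma6\max(n^{-2},n_0^{-1})$. Their sum over $n\le n_0$ is less than $\sigma/2$. Suppose that $h_m$ is admissible with error at most $2^{-m}\ep$, on its own strip, for each $m<n$. For $m\le n$, the bound (\ref{st1}) at step $m$ is then at most $Cm^{4\tau+6}2^{-m}\ep$. These bounds sum to at most $C\ep$, so $h_n$ is admissible if $\ep_0$ is small. The factor multiplying $\|e\|_s$ in (\ref{st2}) is at most
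$$
C|\mu|n_0^{2\tau+2}+Cn^{8\tau+4}2^{-n}\ep ,
$$
where the first term is absent if $\mu=0$. This is at most $1/2$ for small $c_0$ and $\ep_0$, which closes the induction. Holomorphy in $\mu$ and reality are preserved at each step by Lemma \ref{L4}.
\end{Proof}

For a weak substrate, Lemma \ref{L3} with $h_0=\xi$, $\mu=0$ and $n_0=\infty$ gives an analytic static solution close to the identity. This is the static KAM theorem (cf. \cite{L,HY}), and it supplies the hypothesis of Theorem \ref{T3}.

\begin{Corollary}\label{C2}
Let $f_1$ and $a$ satisfy {\rm(H1)--(H3)}. There is $K_0>0$ such that for $f=Kf_1$, $|K|\le K_0$, a static hull function $h_0$ as in Theorem {\rm\ref{T3}} exists, and the conclusions of that theorem hold.
\end{Corollary}

\section{Slow Sliding and Pinned Hull Functions}

In this section $f\in C^1$, and $a$ is arbitrary. A {\em static hull function} is a nondecreasing $h$ with $h-\xi$ periodic and $Ah+f(h)=0$ almost everywhere. Its one-sided limits $h^\pm(\xi)=h(\xi\pm0)$ then solve this equation everywhere.

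Let $\Gamma$ be the subgroup of $\R/2\pi\Z$ generated by $a_1,\dots,a_d$. Suppose that $h$ jumps at $\xi_0$. Fixing real representatives of the $\alpha\in\Gamma$, put
$$
u_\alpha=h^-(\xi_0+\alpha),\qquad q_\alpha=h^+(\xi_0+\alpha)-h^-(\xi_0+\alpha).
$$
Then $q_\alpha\ge0$ and $\sum_\alpha q_\alpha\le2\pi$. A displacement $p\in\ell^1(\Gamma)$ changes the potential energy of the configuration $u$ by
\begin{equation}\label{W}
W(p)=\sum_{\alpha\in\Gamma}\Big(\frac12\sum_j(p_{\alpha+a_j}-p_\alpha)^2+F(u_\alpha+p_\alpha)-F(u_\alpha)-f(u_\alpha)p_\alpha\Big).
\end{equation}
Here the elastic terms linear in $p$ have been summed by parts, using the static equation. All the series converge absolutely. The {\em Peierls barrier} of the jump \cite{AL,Ma} is
$$
\mathcal P(s)=\inf\{W(p):0\le p\le q,\ p_0=s\},\qquad 0<s<q_0 .
$$
We call $h$ {\em pinned} if $\mathcal P(s)>0$ for some jump and some $s$. For $d=1$ and irrational $a/2\pi$, Mather's criterion \cite{Ma} says that the ground state is pinned exactly when the associated twist map has no invariant circle with that rotation number.

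\begin{Theorem}\label{T4}
Let $f\in C^1$ satisfy {\rm(H1)} and {\rm(H2)}. Let $h_n$ be nondecreasing sliding states with mean spacing $a$ and velocities $\Omega_n\to0$, and let $h_n\to h$ pointwise. Then $h$ is a static hull function, and it is not pinned. More precisely, at each jump of $h$, for every finite $\Lambda_0\subset\Gamma$ and every $0<s<\sum_{\alpha\in\Lambda_0}q_\alpha$, there is $p$ with
\begin{equation}\label{low}
0\le p\le q,\qquad \sum_{\alpha\in\Lambda_0}p_\alpha=s,\qquad W(p)\le0 .
\end{equation}
\end{Theorem}

\begin{Proof}
The $h_n$ are locally uniformly bounded. Passing to the limit in (\ref{hull}) in the sense of distributions shows that $h$ is a static hull function. It remains to prove (\ref{low}), since the choice $\Lambda_0=\{0\}$ then gives $\mathcal P\le0$.

For a finite set $\Lambda\subset\Gamma$ consider the local energy
$$
E_n(\xi)=\sum_{\alpha\in\Lambda}\Big(\frac{\Omega_n^2}2h_n'(\xi+\alpha)^2+F(h_n(\xi+\alpha))\Big)+\frac12\sum_{(\alpha,j)}\big(D_jh_n(\xi+\alpha)\big)^2 .
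$$
The last sum runs over the pairs with $\alpha\in\Lambda$ or $\alpha+a_j\in\Lambda$. Let $\partial\Lambda$ be the finite set of end points of these bonds which lie outside $\Lambda$. In $E_n'$, the coefficient of $h_n'(\xi+\alpha)$ vanishes for $\alpha\in\Lambda$, by (\ref{hull}). Monotonicity gives $|D_jh_n|\le|a_j|+2\pi$. Hence
\begin{equation}\label{flux}
|E_n'(\xi)|\le C\sum_{\alpha\in\partial\Lambda}h_n'(\xi+\alpha),
\end{equation}
with $C$ independent of $n$ and $\Lambda$.

Since $h_n'\ge0$ and $\av{h_n'}=1$, we have $\Omega_nh_n'\to0$ in $L^1$, and almost everywhere along a subsequence. So we can take $\xi_1<\xi_0<\xi_2$, as close to $\xi_0$ as we wish, such that $\Omega_nh_n'(\xi_1+\alpha)\to0$ for all $\alpha\in\Gamma$. By the intermediate value theorem, for large $n$ there is $t_n\in(\xi_1,\xi_2)$ such that
$$
p^n_\alpha=h_n(t_n+\alpha)-u_\alpha\qquad\text{satisfies}\qquad\sum_{\alpha\in\Lambda_0}p^n_\alpha=s .
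$$
Let $W_\Lambda(p)$ be the potential part of the local energy at $u+p$, minus its value at $u$. It is a continuous function of finitely many $p_\alpha$. Integrate (\ref{flux}) from $\xi_1$ to $t_n$ and drop the nonnegative kinetic energy at $t_n$. This gives
$$
W_\Lambda(p^n)\le W_\Lambda\big(h_n(\xi_1+\cdot)-u\big)+C\sum_{\alpha\in\partial\Lambda}\big(h_n(\xi_2+\alpha)-h_n(\xi_1+\alpha)\big)+o(1).
$$
Let $n\to\infty$, and then let $\xi_1\uparrow\xi_0$ and $\xi_2\downarrow\xi_0$. Each time we pass to a diagonal subsequence along which all components of the displacement converge. The limit $p$ does not depend on $\Lambda$. It has the first two properties in (\ref{low}), and
$$
W_\Lambda(p)\le C\sum_{\alpha\notin\Lambda}q_\alpha\qquad\text{for every finite }\Lambda .
$$
As $\Lambda$ increases to $\Gamma$, the left-hand side tends to $W(p)$ and the right-hand side tends to zero.
\end{Proof}

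\begin{Corollary}\label{C3}
Let $f(u)=K\sin u$ with $|K|>2d\sqrt{1+\pi^2}$, and let $a\notin2\pi\mathbb Q^d$. Then there is $\Omega_1>0$ such that no sliding state with velocity $0<\Omega<\Omega_1$ is monotone.
\end{Corollary}

\begin{Proof}
Suppose not. Normalized monotone sliding states satisfy $|h_n-\xi|\le2\pi$, so Helly's theorem gives a limit $h$ as in Theorem \ref{T4}. We may take $a_j\in[0,2\pi)$, as this does not change $Ah$. Then $D_j^*D_jh^-$ is a difference of two numbers in $[0,2\pi]$. Hence
\begin{equation}\label{big}
|f(h^-)|\le2\pi d,\qquad |f'(h^-)|\ge\kappa:=\sqrt{K^2-4\pi^2d^2}>2d .
\end{equation}
In particular $h^-$ omits the value $\pi/2$, so $h$ has a jump.

We write the static equation as
\begin{equation}\label{mon}
2d\,h^-(\xi)+f(h^-(\xi))=\sum_j\big(h^-(\xi+a_j)+h^-(\xi-a_j)\big).
\end{equation}
If $h^-$ were constant on an open interval, then by (\ref{mon}) and monotonicity it would be constant on its translates by $\pm a_j$. Since $\Gamma$ is dense, $h^-$ would be locally constant on $\R$, which is impossible. So $h^-$ is strictly increasing. It is also left continuous, and both sides of (\ref{mon}) are nondecreasing. Difference quotients from the left give $2d+f'(h^-)\ge0$. By (\ref{big}), $f'(h^-)\ge\kappa$ everywhere.

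It follows from (\ref{W}) that $W(p)\ge\frac\kappa4\sum p_\alpha^2$ whenever $\sup|p_\alpha|\le\ep$, for some $\ep>0$. Now apply (\ref{low}) with $0<s<\min(\ep,q_0)$ and $\Lambda_0=\{0\}\cup\{\alpha:q_\alpha>\ep\}$. We get $p\ne0$ with $\sup|p_\alpha|\le\ep$ and $W(p)\le0$, a contradiction.
\end{Proof}

\section{Concluding Remarks}

{\bf 1.} For the two-dimensional sine-Gordon lattice, $f=K\sin u$, the results read as follows in the notation (\ref{dict}). An odd sliding state exists for all $K$, $\theta$, $T>0$ and $\nu>0$. Now fix $\theta$ and take $T$ outside a null set. For small $|K|$ there are monotone sliding states within $O(\nu^2)$ of the static hull function, for all small $\nu$ outside a set obeying a bound of the form (\ref{meas}). For $|K|>4\sqrt{1+\pi^2}$, in every sufficiently slow sliding state each particle moves backwards during part of each period.

\medskip\noindent
{\bf 2.} Sliding states also exist at the velocities excluded in Theorem \ref{T3}, but we do not know whether they can be chosen close to $h_0$. We have not decided whether continuous static hull functions are limits of sliding states when they are not analytic, or when $a$ is not Diophantine. Theorem \ref{T4} says nothing about limits of nonmonotone states. For the pure sine force, Theorem \ref{T2} covers only $k=1$.

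\medskip\noindent
{\bf 3.} We make no claim of stability. The analysis of parametric resonances in \cite{SE} suggests that slow undamped sliding states of the infinite lattice are unstable.

\appendix
\section{Analysis of a linear small divisor equation}

\begin{Lemma}\label{L4}
Let $\omega_k\ge\gamma k^{-\tau}$ for $k\in\N$, and let $0<s\le1$. Let $b_j$ and $g$ be periodic and holomorphic on $S_s$, with $b_j$ bounded, ${\rm Re}\,b_j\ge\beta>0$, $\|g\|_s<\infty$ and $\av g=0$. Then
$$
\sum_jD_j^*(b_jD_j\zeta)=g
$$
has a unique periodic holomorphic solution on $S_s$ with $\av\zeta=0$, and
$$
\|\zeta\|_{s-\delta}\le C(\beta,\gamma,\tau)\,\delta^{-2\tau}\|g\|_s,\qquad 0<\delta<s .
$$
If the data are real on $\R$, so is $\zeta$. If they depend holomorphically on a parameter, with uniform bounds, so does $\zeta$.
\end{Lemma}

\begin{Proof}
Let $\Pi_m$ be the projection onto the Fourier modes $0<|k|\le m$. In its range consider the finite linear system
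$$
\Pi_m\sum_jD_j^*(b_jD_j\zeta_m)=\Pi_mg .
$$
Since $\Pi_m$ commutes with complex translations, a solution satisfies the same equation on each line ${\rm Im}\,\xi=t$, $|t|<s$. Multiply by the complex conjugate of $\zeta_m$, average over this line and take real parts. With all norms taken on the line, we obtain
$$
\beta\|A^{1/2}\zeta_m\|^2=\beta\sum_j\|D_j\zeta_m\|^2\le\|A^{-1/2}g\|\,\|A^{1/2}\zeta_m\| .
$$
So the system is injective, and hence uniquely solvable. For $\av x=0$, the Diophantine condition gives $\|A^{-1/2}x\|_{s'-\delta/2}\le C\delta^{-\tau}\|x\|_{s'}$. Therefore
$$
\|\zeta_m\|_{s-\delta}\le C\delta^{-\tau}\|A^{1/2}\zeta_m\|_{s-\delta/2}\le C\delta^{-\tau}\|A^{-1/2}g\|_{s-\delta/2}\le C\delta^{-2\tau}\|g\|_s .
$$
By Montel's theorem a subsequence converges locally uniformly to a solution with the same bound. The energy estimate on $\R$ gives uniqueness. Hence the whole sequence converges, and real data give a real solution. The $\zeta_m$ are holomorphic in the parameter by Cramer's rule, and so is their locally bounded limit.
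\end{Proof}

\end{document}
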